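\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\Gf}{G_\text{F}}
\newcommand{\Nf}{N_\text{f}}
\newcommand{\Ng}{N_\text{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\title{Multilevel multipole method for supernova neutrino oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a multilevel multipole method for collective neutrino oscillations in the bulb model. If the total dephasing among trajectories is bounded by $\Lambda_*$, the method integrates only $\cO(\log(\Lambda_*/\epsilon))$ angle bins at any radius, and it updates all the finer angular structure at a total cost of $\cO(\Lambda_*\log^2\Lambda_*)$ per energy. We prove that its result solves the nonlinear equation with continuous angles, up to a change of the Hamiltonian of integrated size $\epsilon$. We also prove that the angle-bin method, and the multipole method with any closure, need a number of equations proportional to $\Lambda_*$ in the worst case, even to obtain a survival probability to within $1/4$.
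\end{abstract}

\section{Introduction}

Neutrinos leaving a supernova core are refracted by matter and by one another. The second effect is nonlinear and can make neutrinos of different energies and directions change flavor collectively (see \cite{review,Fiorillo} for reviews). Its standard testing ground is the spherically symmetric neutrino bulb model \cite{bulb}. Even this model is expensive to solve. Discrete angle bins introduce instabilities that the continuum does not have, and thousands of bins may be needed to keep them harmless \cite{Sarikas}.

Raffelt and Sigl \cite{RS} expanded a homogeneous neutrino gas in Legendre multipoles. They found that flavor coherence travels toward high multipoles and returns unphysically when the series is truncated. Duan and Shalgar \cite{DS} developed a multipole method for the bulb model in the large-radius approximation. In two examples they found that 25 and 300 multipoles could replace 1200 and 50000 angle bins. They gave no error bound, and they suggested that a closure might improve the method further.

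Truncation is not safe in general. Sarikas, de Sousa Seixas and Raffelt \cite{Sarikas} found spurious modes with multipoles as well as with bins. They asked whether a low-order closure could remove these modes, and whether there is any alternative to brute force. Johns et al.\ \cite{Johns} showed that truncation errors can ruin the nonlinear evolution, and they left the closure problem open. Morinaga and Yamada \cite{MY} eliminated spurious modes from the linear stability analysis. Quantum closures have been developed for the lowest moments \cite{Myers,Froustey,Kneller}, and their accuracy is judged against multi-angle calculations. To our knowledge, no method has been shown to control the nonlinear angular error without evolving the fully resolved angular distribution at every step.

In this paper we construct such a method. It rests on the fact that high multipoles cannot affect the Hamiltonian over a short distance, so that they can be set aside and brought up to date later. The number of differential equations then grows only logarithmically with the dephasing among trajectories. We also show that no closure can achieve this for all matter profiles.

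Our recursion follows the pattern of the superfast Schur algorithm \cite{AG} and the inverse nonlinear Fourier transform derived from it \cite{Ni}. Related ideas appear in fast forward scattering \cite{WP}, where the potential is given, and in fast Volterra solvers \cite{HLS}, where the memory is a convolution. The new elements here are a version for self-consistent flavor evolution, its nonlinear error bound, and the lower bound for closures.

In Section~\ref{sec:formalism} we describe the method. In Section~\ref{sec:discussion} we prove the two bounds and compare with earlier methods. Section~\ref{sec:conclusion} contains our conclusions. The appendices treat the geometry near the neutrino sphere, the radial integration, and the matter profiles used in the lower bound.

\section{Formalism}
\label{sec:formalism}

We consider $\Nf$ flavors and use the conventions of \cite{DS}. A trajectory is labeled by $u=\cos2\vartheta_0$, where $\vartheta_0$ is the emission angle at the neutrino sphere of radius $R$. Antineutrinos have negative energies and negative density matrices. The energy is divided into bins of width $\Delta E$, and the angle is continuous. The equation of motion is $\rmi\partial_r\rho_{E,u}=[K_{E,u},\rho_{E,u}]$ with
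\begin{equation}
K_{E,u}=\frac{H_\text{vac}+H_\text{matt}}{v_u}
+\mu_0z\sum_{E'}\Delta E'\int_{-1}^1
\Big(\frac1{v_uv_{u'}}-1\Big)\rho_{E',u'}\,\rmd u'.
\label{eq:exact}
\end{equation}
Here
\[
z=\frac{R^2}{4r^2},\qquad v_u=\sqrt{1-2z(1-u)},\qquad
\mu_0=\frac{\sqrt2\Gf\Phi_\nu}{2\pi R^2},
\]
and $\Phi_\nu$ is the total neutrino number flux. The equation solved in \cite{DS} is the two-flavor approximation for $z\ll1$,
\begin{equation}
K_{E,u}=\Omega_E-u\lambda\sigma_3
+\mu\sum_{E'}\Delta E'\int_{-1}^1(2-u-u')\rho_{E',u'}\,\rmd u',
\label{eq:approx}
\end{equation}
where $\lambda=\Gf n_ez/\sqrt2$, $\mu=\mu_0z^2$, and $\Omega_E$ is the vacuum term with an effective mixing angle. Traces do not affect the oscillations, and we remove them throughout. The emission need not be isotropic.

We use the angle $x=2\vartheta_0\in[0,\pi]$ and the average $\langle\cdot\rangle=\pi^{-1}\int_0^\pi\cdot\,\rmd x$. For the $a$'th energy bin we define $f_a=\pi\sin x\,\rho_{E_a,\cos x}\Delta E_a$, so that $\langle f_a\rangle$ is its angle-integrated flux matrix. Both models then read
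\begin{equation}
\rmi\partial_rf_a=[K_a[f],f_a],\qquad
K_a[f](r,x)=V_a(r,x)+\sum_{b=1}^{\Ng}\langle k_{ab}(r,x,\cdot)f_b(r,\cdot)\rangle,
\label{eq:eom}
\end{equation}
on an interval $r_0\le r\le r_1$. We call $a=1,\dots,\Ng$ the group index.

We say that a function of $x$ is \emph{regular} if it is even, $2\pi$-periodic and analytic on the strip $\cS=\{|\im x|\le1\}$. We assume that $V_a$ and $k_{ab}$ are regular in each angle, with suprema that are integrable in $r$. At real angles $V_a$ is Hermitian and $k_{ab}$ is real. These assumptions hold in the following cases.
\begin{itemize}
\item For eq.~\eqref{eq:approx} they hold for any $r_0\ge R$.
\item For eq.~\eqref{eq:exact} they hold if $r_0\ge\sqrt2R$, because $|\cos x|<2$ and hence $\operatorname{Re}v_u^2>1/4$ on $\cS$. Appendix~\ref{sec:geometry} extends this to $r_0=R$ at the price of a logarithmic factor in $\Ng$.
\item They hold for the homogeneous, axially symmetric gas of \cite{RS,Johns}, including its fast oscillations. There $r$ is time and $k_{ab}\propto1-\cos x\cos x'$.
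\end{itemize}
In each case the kernel is a sum of two separable terms, so evaluating the Hamiltonian takes a time proportional to the number of bins.

We write $|X|$ for the Frobenius norm, $\|X\|$ for the spectral norm, and $\im X=(X-X^\dagger)/2\rmi$. The strengths $F_a=\langle|f_a|^2\rangle^{1/2}$ are conserved, and we assume that they are finite. From the input alone we can compute
\begin{align}
\kappa(r)&=\max_a\sum_bF_b\sup_{\cS\times\cS}|k_{ab}|,&
\gamma_*(r)&=2\max_a\sup_\cS\|\im V_a\|+2\kappa(r).
\end{align}
Let $\Lambda_*\ge1$ be an upper bound for $\int_{r_0}^{r_1}\gamma_*\,\rmd r$. It bounds the total dephasing among trajectories. Terms of $V_a$ that do not depend on the angle do not contribute to it, however large they are. For a tolerance $0<\epsilon<1$ we set
\begin{equation}
L=\Big\lceil\ln\frac{28\sqrt{\Nf}\,\Lambda_*^3}{\epsilon}\Big\rceil,\qquad
\delta=7\sqrt{\Nf}\,e^{-L},\qquad
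n_j=2^{j+1}L\quad(j=0,1,\dots).
\label{eq:param}
\end{equation}

Our multipoles are the coefficients of the Chebyshev polynomials $T_l(u)=\cos lx$. The $n$-point grid is $x_i=\pi(i+\frac12)/n$, $0\le i<n$. We denote its average by $\langle\cdot\rangle_n$ and put $\|g\|_n=\langle|g|^2\rangle_n^{1/2}$. The functions $1$ and $\sqrt2\cos lx$, $0<l<n$, are orthonormal for both $\langle\cdot\rangle_n$ and $\langle\cdot\rangle$. A grid function can therefore be identified with its interpolant, which has $n$ multipoles and the same norm. A fast cosine transform converts between the two in $\cO(n\log n)$ operations.

We need three operations on grid functions:
\begin{itemize}
\item $\cP$ goes from $n$ to $2n$ points by appending zero multipoles. It preserves the norm.
\item $\cD$ goes from $2n$ to $n$ points by dropping the upper half of the multipoles. It is the adjoint of $\cP$ and does not increase the norm.
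\item $\pol$ replaces the matrix at each point by a nearest unitary matrix in the Frobenius norm, i.e.\ by its polar factor.
\end{itemize}

The radial range is divided into \emph{cells}. In each cell we perform an ordinary angle-bin calculation with only $n_0=2L$ bins. Given input values $g_a(x_i)$ at the inner radius $s$ of the cell, we solve
\begin{equation}
\begin{gathered}
\rmi\partial_rW_a=\tilde K_aW_a,\qquad W_a(s)=1,\qquad
\tilde f_a=W_ag_aW_a^\dagger,\\
\tilde K_a(r,x)=V_a(r,x)+\sum_b\langle k_{ab}(r,x,\cdot)\tilde f_b(r,\cdot)\rangle_{n_0}
\end{gathered}
\label{eq:cell}
\end{equation}
at the grid points. These are the only differential equations in the method.

The last formula defines $\tilde K_a$ for every $x\in\cS$. We denote its exact propagator from $s$ to $r$ by $U_a(r,s;x)$. Any radial integrator may be used, provided that its $W_a$ are unitary and satisfy
\begin{equation}
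\|W_a(r)-U_a(r,s)\|_{n_0}\le\delta
\label{eq:tol}
\end{equation}
throughout the cell. Since $\tilde K_a$ is built from the computed $W_a$, this is a condition on the sum of the local errors. It holds, for example, if $\int\|\rmi\partial_rW_a-\tilde K_aW_a\|_{n_0}\rmd r\le\delta$.

The length of a cell is set by a dephasing rate $\gamma(r)$, which may be any function of the current data with
\begin{equation}
2\max_a\sup_\cS\|\im\tilde K_a\|\le\gamma\le\gamma_*.
\label{eq:gamma}
\end{equation}
We will see that $\gamma=\gamma_*$ is always allowed. For eq.~\eqref{eq:approx} the best choice is
\[
\gamma=2\sinh(1)\,\Big\|\lambda\sigma_3+\mu\sum_b\langle\tilde f_b\rangle_{n_0}\Big\|.
\]
A cell is closed when the integral of $\gamma$ over it lies between $L/2$ and $L$. The last cell ends at $r_1$ and may have less. We define $\Lambda=\int_{r_0}^{r_1}\gamma\,\rmd r\le\Lambda_*$.

Cells are \emph{blocks} of level 0. A block $I$ of level $j\ge1$ consists of an inner block $I_1$ and an outer block $I_2$ of level $j-1$. The procedure $\Adv(I,g)$ takes data $g$ on the $n_j$-point grid and returns propagators across $I$ on the same grid. For a cell it returns the final $W$ of eq.~\eqref{eq:cell}. Otherwise it computes, for all groups together,
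\begin{equation}
\boxed{\;
\begin{aligned}
W^{(1)}&=\pol\cP\Adv(I_1,\;\cD g),\\
W^{(2)}&=\pol\cP\Adv\big(I_2,\;\cD(W^{(1)}gW^{(1)\dagger})\big),\\
\Adv(I,g)&=W^{(2)}W^{(1)}.
\end{aligned}\;}
\label{eq:rec}
\end{equation}
The multipoles removed by $\cD$ in the first line are still present in $g$, and they take part in the update in the second line. It is the propagator that is interpolated to the finer grid. The propagator across a short block is smooth in angle even when the density matrix is not.

The whole calculation is one call at the lowest level $J$ that reaches $r_1$, with empty cells appended as necessary. Its input consists of the first $n_J$ multipoles of $f(r_0)$, which we take as given. Neither $J$ nor the cell boundaries need be known in advance. If a call at level $j$ ends before $r_1$, it is exactly the first sub-call of the call at level $j+1$, and the calculation continues from there.

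\section{Validation and discussion}
\label{sec:discussion}

We validate the method analytically, assuming exact arithmetic. The computed Hamiltonian $\tilde K$ defines a flavor field at all real angles,
\begin{equation}
f_a(r,x)=U_a(r,r_0;x)\,f_a(r_0,x)\,U_a(r,r_0;x)^\dagger.
\label{eq:field}
\end{equation}
The question is whether the few bins in use give the correct moments of this field.

\begin{theorem}
\label{thm:main}
Under the assumptions of Section~\ref{sec:formalism}, the following statements hold.
\begin{enumerate}
\item[(a)] For every radius, every group, and every regular scalar function $\phi$,
\begin{equation}
\big|\langle\phi\tilde f_a\rangle_{n_0}-\langle\phi f_a\rangle\big|
\le\frac{\epsilon}{\Lambda_*}F_a\sup_\cS|\phi|.
\label{eq:moments}
\end{equation}
\item[(b)] The field \eqref{eq:field} has the exact initial values and solves
\begin{equation}
\rmi\partial_rf_a=[K_a[f]+\Delta_a,f_a],\qquad
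\int_{r_0}^{r_1}\max_a\sup_{x\in\mathbb R}|\Delta_a|\,\rmd r\le\frac\epsilon2,
\label{eq:backward}
\end{equation}
with Hermitian $\Delta_a$.
\item[(c)] The method makes one outward pass with $2L$ bins per group. All its other work takes $\cO(\Ng(\Lambda+L)\log^2(\Lambda+L))$ operations, and it stores $\cO(\Ng(\Lambda+L))$ numbers. The implied constants depend only on $\Nf$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Stability.} Neither $\cD$ nor unitary conjugation increases the norm. Every input, and every $\tilde f_a$, therefore has norm at most $F_a$. It follows that the interaction term of $\tilde K_a$ has norm at most $\kappa$ on $\cS$, so $\gamma_*$ satisfies eq.~\eqref{eq:gamma}.

The propagators $U_a$ and their inverses are regular in $x$. A solution of $\rmi\partial_r\chi=\tilde K_a\chi$ obeys $\partial_r|\chi|^2=2\chi^\dagger(\im\tilde K_a)\chi$. Hence, if $s\le r$ lie in one block of level $j$,
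\begin{equation}
\sup_\cS\|U_a(r,s)^{\pm1}\|\le\exp\Big(\frac12\int_s^r\gamma\,\rmd r'\Big)\le e^{2^{j-1}L}.
\label{eq:growth}
\end{equation}

\emph{Interpolation.} We use a standard estimate (cf.\ \cite{Trefethen}). Let $\psi=\sum_lc_l\cos lx$ be regular, with $|\psi|\le C$ on $\cS$. Shifting the contour in the Fourier integral gives $|c_l|\le2Ce^{-l}$. On the $n$-point grid, $\cos lx$ with $l\ge n$ equals either zero or $\pm\cos l'x$ for some $l'<n$. At real angles the interpolation error is thus at most $2\sum_{l\ge n}|c_l|\le7Ce^{-n}$. Since $n_j=2^{j+1}L$,
\begin{equation}
\sup_\cS|\psi|\le\sqrt{\Nf}\,e^{2^jL}
\quad\Longrightarrow\quad
\text{the $n_j$-point interpolation error is at most }\delta.
\label{eq:interp}
\end{equation}

\emph{Propagators.} Let $e_j$ be the largest $\|\cdot\|_{n_j}$ distance between an output of level $j$ and the exact $U_a$ across the same block. By eq.~\eqref{eq:tol}, $e_0\le\delta$. After $\cP$ is applied, the distance is at most $e_j+\delta$ by eqs.~\eqref{eq:growth} and \eqref{eq:interp}. For any matrix $X$ and unitary $U$,
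\[
|\pol X-U|\le|\pol X-X|+|X-U|\le2|X-U|.
\]
In a call of level $j+1$, each of $W^{(1)}$ and $W^{(2)}$ therefore has error at most $d_j=2(e_j+\delta)$. Errors of unitary factors at most add, so $e_{j+1}\le4(e_j+\delta)$. By induction,
\begin{equation}
e_j\le\tfrac13(7\cdot4^j-4)\,\delta,\qquad
\delta+2d_j\le\tfrac{28}3\,4^j\delta.
\label{eq:ej}
\end{equation}

\emph{Moments.} Fix a radius $r$, a group $a$, a function $\phi$ with $\sup_\cS|\phi|=1$, and a constant matrix $X$ with $|X|=1$. We suppress the group index. We carry the observable $\phi X$ back to radius $s$ by defining
\[
\psi_s(x)=\phi(x)\,U(r,s;x)^{-1}X\,U(r,s;x).
\]
At real angles $|\psi_s|\le1$. Consider the nested blocks of levels $0,\dots,J$ that contain $r$. Let $s_j$ be their inner radii and $g_j$ their inputs. By eq.~\eqref{eq:growth}, the estimate \eqref{eq:interp} applies to $\psi_{s_j}$ at level $j$. We compare the numbers
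\[
Q_j=\langle\Tr\psi_{s_j}g_j\rangle_{n_j}.
\]

At the lowest level, $Q_0$ is obtained from $\Tr X\langle\phi\tilde f\rangle_{n_0}$ by replacing $W$ with $U$. By eq.~\eqref{eq:tol} and the Cauchy--Schwarz inequality, the two differ by at most $2\delta F$.

For $j<J$ we have $g_j=\cD g'$. Here $g'=g_{j+1}$ if the block is an inner half, and $g'=W^{(1)}g_{j+1}W^{(1)\dagger}$ if it is an outer half. Because $\cD$ is the adjoint of $\cP$,
\[
Q_j=\langle\Tr(\cP\psi_{s_j})g'\rangle_{n_{j+1}},
\]
where $\cP$ acts on the values of $\psi_{s_j}$ on the $n_j$-point grid. Replacing this interpolant by $\psi_{s_j}$ itself changes the result by at most $\delta F$. For an inner half we now have $Q_{j+1}$. For an outer half we also replace $W^{(1)}$ by $U(s_j,s_{j+1})$, which changes the result by at most $2d_jF$. This again gives $Q_{j+1}$, since
\[
\psi_{s_{j+1}}=U(s_j,s_{j+1})^{-1}\psi_{s_j}U(s_j,s_{j+1}).
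\]

At the top level, $g_J$ is the orthogonal projection of $f(r_0)$ onto $n_J$ multipoles. So $Q_J$ is the continuous average of the trace of $f(r_0)$ times the interpolant of $\psi_{r_0}$. It differs from $\langle\Tr\psi_{r_0}f(r_0)\rangle=\Tr X\langle\phi f(r)\rangle$ by at most $\delta F$.

Adding these differences, using eq.~\eqref{eq:ej}, and maximizing over $X$, we obtain
\begin{equation}
\big|\langle\phi\tilde f\rangle_{n_0}-\langle\phi f\rangle\big|
\le\Big[3+\frac{28}9(4^J-1)\Big]\delta F\le4^{J+1}\delta F.
\end{equation}
If $J\ge1$, at least $2^{J-1}$ cells precede the last nonempty one, so $2^J\le4\Lambda/L$. Because $L\ge4$ and $\Lambda_*\ge1$, we have $2^J\le\Lambda_*$ in all cases. Equation~\eqref{eq:param} then gives $4^{J+1}\delta\le\epsilon/\Lambda_*$, which proves (a).

\emph{Hamiltonian.} Put $\Delta_a=\tilde K_a-K_a[f]$ and apply (a) to each group $b$ with $\phi=k_{ab}(r,x,\cdot)$. This gives $|\Delta_a|\le\epsilon\kappa/\Lambda_*$. Since $\int\kappa\,\rmd r\le\Lambda_*/2$, statement (b) follows.

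\emph{Cost.} We have $n_J\le\max(2L,8\Lambda)$. Level $j$ has $2^{J-j}$ blocks, and each uses $\cO(\Ng n_j\log n_j)$ operations outside its sub-calls and the radial integration. Each level therefore costs $\cO(\Ng n_J\log n_J)$, and there are $\cO(\log n_J)$ levels. Only one block per level is open at a time, and $\sum_jn_j<2n_J$. This proves (c).
\end{proof}

Taking $\phi=1$ in (a) gives the flux spectra at every radius. The full angular distribution at $r_1$ is also available: the interpolant of the final output has root-mean-square error at most $e_J+\delta\le\epsilon/\Lambda_*$.

Statement (b) is the sense in which the method has no spurious instabilities. Whatever grows in its solution is the response of the system with \emph{continuous} angles to a perturbation of integrated size less than $\epsilon$. This remains true after complete kinematic decoherence, because the proof does not assume that the high multipoles are small.

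Physical instabilities can still amplify that perturbation. Let $D(r)$ be the largest spectral-norm difference, at real angles, between $U_a(r,r_0)$ and the propagator of the exact solution. Unitarity gives $D(r)\le\epsilon/2+2\int_{r_0}^r\kappa D\,\rmd r'$, and hence
\begin{equation}
D(r)\le\frac\epsilon2\exp\Big(2\int_{r_0}^r\kappa\,\rmd r'\Big).
\label{eq:forward}
\end{equation}
This bound assumes the fastest possible growth everywhere. If the continuum system actually amplifies perturbations by at most a factor $C$, increasing $L$ by $\lceil\ln C\rceil$ compensates for it.

As an illustration, consider the two examples of \cite{DS}, which use eq.~\eqref{eq:approx} with $\lambda=0$, isotropic emission and $R=11$~km. In their normalization $\sum_aF_a\le\frac\pi2(1+\Phi_{\bar\nu}/\Phi_\nu)$. Also $\sup|k_{ab}|=2(1+\cosh1)\mu$ and $\int_R^\infty z^2\rmd r=R/48$, so
\begin{equation}
\int_R^\infty\gamma_*\,\rmd r\le(1+\cosh1)\,
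\frac{\sqrt2\Gf(\Phi_\nu+\Phi_{\bar\nu})}{48R}.
\end{equation}
The mean energy of a Fermi--Dirac spectrum exceeds $3T$, so table~1 of \cite{DS} gives $\Phi_\nu+\Phi_{\bar\nu}<1.5\times10^{57}\,\mathrm s^{-1}$ in both cases. We may therefore take $\Lambda_*=2\times10^7$. For $\epsilon=10^{-6}$, eq.~\eqref{eq:param} then prescribes 136 bins. Each further factor of ten in $\Lambda_*$, due to dense matter for instance, adds about 14 bins.

This is fewer than the 300 multipoles or 50000 bins found necessary in \cite{DS} for multiple spectral splits, and more than the 25 multipoles that sufficed for a single split. The storage is larger than in those calculations. A short truncation can thus be cheaper in a favorable case, but its adequacy has to be established by trial, whereas our number is guaranteed in advance.

We now ask whether a closure could give a similar guarantee with little storage. By an \emph{$N$-variable method} we mean one that sweeps outward and retains, at any radius, $N$ real numbers that are continuous functions of the matter profile already traversed. Its final prediction may be any function of these numbers and of the remaining profile. This class contains every choice of angle bins. It also contains every truncated multipole hierarchy, with any linear or nonlinear closure and any auxiliary variables, whose solution depends continuously on the profile.

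\begin{theorem}
\label{thm:lower}
Consider eq.~\eqref{eq:exact} with two flavors, one energy, $\Delta m^2\sin2\theta_\mathrm{v}\ne0$, and any fixed flux. For all integers $N,m\ge1$ there are radii $r_0<r_1$ and a family of smooth profiles $n_e\ge0$, each with $\int_{r_0}^{r_1}\gamma_*\,\rmd r\le15m$, with the following property. If the flux at $r_0$ is pure $\nu_e$ and independent of $u$, then every $N$-variable method predicts the angle-averaged survival probability at $r_1$ with an error of at least
\begin{equation}
\frac12-\frac{3N}m
\end{equation}
for some profile in the family.
\end{theorem}

Thus an error below $1/4$ for all profiles with $\Lambda_*=15m$ requires $N>\Lambda_*/180$. With $N\ll m$ the worst-case error is nearly that of always guessing $1/2$.

The proof uses a flavor analogue of the spin echo \cite{Hahn}, whose relation to kinematic decoherence was noted in \cite{RT}. We prepare the echo by the layer stripping used in magnetic resonance and quantum signal processing \cite{Pauly,Ni}. The use of the Borsuk--Ulam theorem and of a sphere of sign patterns comes from approximation theory \cite{HR,DHM}.

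\begin{proof}
Define
\[
Y(t)=e^{-\rmi t\sigma_2},\qquad
Z=e^{\rmi\pi u\sigma_3/2}=e^{\rmi\pi u/2}\operatorname{diag}(1,\zeta),\qquad
\zeta=e^{-\rmi\pi u}.
\]
Appendix~\ref{sec:shells} shows that thin matter shells realize any given product of factors $Z^{\pm1}$ and $Y(t)$, $|t|\le\pi/2$, to arbitrary accuracy, uniformly in $u$ and in the parameters $t$. The positions of the shells do not depend on these parameters, and their densities depend on them continuously. The integral of $\gamma_*$ is arbitrarily close to $\pi\sinh1$ times the number of factors $Z^{\pm1}$. We first argue with the ideal factors.

\emph{Angular patterns.} Let $\xi\in\mathbb R^{N+1}$ with $\sum_i|\xi_i|=1$. Divide $0\le u\le1$ into consecutive intervals of lengths $|\xi_i|$, and let $h(u)$ be the sign of $\xi_i$ on the $i$'th interval. Extend $h$ to an even function of period 2, with Fourier series $\sum_lh_l\zeta^l$. Its Fej\'er mean
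\[
q_\xi(u)=\sum_{|l|<m}(1-|l|/m)\,h_l\zeta^l
\]
is real and satisfies $|q_\xi|\le1$, because the Fej\'er kernel is nonnegative. Its coefficients are real, and they are continuous and odd in $\xi$.

The function $h$ has at most $2N$ jumps per period, so the mean of $|h(u+s)-h(u)|^2$ is at most $4Ns$ for $s>0$. We apply Parseval's identity and average over $0\le s\le1/m$. With $\operatorname{sinc}y=(\sin y)/y$ this gives
\[
\sum_lh_l^2\,[1-\operatorname{sinc}(\pi l/m)]\le N/m.
\]
Now $\operatorname{sinc}\pi y\le1-y^2$ for $|y|\le1$, by the product formula for the sine, and $\operatorname{sinc}\pi y<1/5$ for $|y|>1$. The mean of $(h-q_\xi)^2$ is therefore $\sum_lh_l^2\min(1,l^2/m^2)\le5N/4m$. Since $1-q_\xi^2=(h-q_\xi)(h+q_\xi)$,
\begin{equation}
\frac12\int_{-1}^1(1-q_\xi^2)^2\,\rmd u\le\frac{5N}m.
\label{eq:overlap}
\end{equation}

\emph{Preparation.} The polynomial $B(\zeta)=\zeta^mq_\xi/\sqrt2$ has real coefficients and degree at most $2m$. By the Fej\'er--Riesz theorem, there is a polynomial $A$ of degree at most $2m$, with no zeros in the unit disk and with $A(0)>0$, such that $|A|^2+|B|^2=1$ on the unit circle. Inside the disk it is given by
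\[
A(\zeta)=\exp\Big[\frac1{4\pi}\int_0^{2\pi}
\frac{e^{\rmi\tau}+\zeta}{e^{\rmi\tau}-\zeta}
\ln\big(1-|B(e^{\rmi\tau})|^2\big)\rmd\tau\Big].
\]
Its coefficients are real and are the same for $\xi$ and $-\xi$. They are continuous in $\xi$ because $|B|^2\le1/2$.

Suppose that a real pair $(A,B)$ has degree at most $d\ge1$, constant term $A_0>0$, and $|A|^2+|B|^2=1$ on the circle. The coefficient of $\zeta^d$ in this identity gives $A_0A_d+B_0B_d=0$. Apply $Y(-t)$ to the column $(A,B)^T$, with $t=\arctan(B_0/A_0)$. The first entry loses its term of degree $d$ and keeps a positive constant term. The second entry loses its constant term. Hence
\[
(A,B)^T=Y(t)\operatorname{diag}(1,\zeta)\,(A',B')^T,
\]
where $(A',B')$ is a pair of the same kind of degree at most $d-1$. Repeating this step, we obtain angles $t_i(\xi)\in(-\pi/2,\pi/2)$, continuous in $\xi$, such that
\[
M_\xi=Y(t_{2m})Z\cdots Y(t_1)ZY(t_0)
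\]
takes $\nu_e=(1,0)^T$ to $(A,B)^T$ up to a phase. Likewise $M_{-\xi}$ takes it to $(A,-B)^T$.

\emph{Echo.} Our family consists of the profiles that realize $M_\xi$ inside a fixed radius $r_*$ and $M_{\xi'}^{-1}$ outside it. Each uses $4m$ factors $Z^{\pm1}$, and $4\pi\sinh1<15$.

The numbers retained at $r_*$ define a continuous map from the $N$-dimensional sphere of vectors $\xi$ to $\mathbb R^N$. By the Borsuk--Ulam theorem, it takes the same value at some pair $\pm\xi$. Follow both of these inner profiles by $M_\xi^{-1}$. The method must then make the same prediction in the two cases. In the first case the survival probability is 1. In the second the survival amplitude has modulus $|A|^2-|B|^2=1-q_\xi^2$, so the averaged probability is at most $5N/m$ by eq.~\eqref{eq:overlap}. One of the two errors is at least $1/2-5N/2m$. Finally, we choose the shells so that all the true probabilities are within $N/2m$ of their ideal values.
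\end{proof}

Theorem~\ref{thm:lower} is a worst-case statement. Its profiles are artificial, and it does not exclude a good closure for a restricted class of supernova models. It does show that the storage in Theorem~\ref{thm:main} has the optimal dependence on $\Lambda_*$. Moreover, $\int\kappa\,\rmd r$ is arbitrarily small for these profiles, so by eqs.~\eqref{eq:moments} and \eqref{eq:forward} the multilevel method obtains their survival probabilities to $\cO(\epsilon)$.

We can now compare the costs of methods that must work for all profiles. If the radial integrator evaluates the Hamiltonian $N_r$ times and $\Lambda_*\ge L$, the costs per group are as follows.
\begin{center}
\begin{tabular}{l|cc}
\hline\hline
& bins, or multipoles with any closure & multilevel method\\
\hline
differential equations & $\gtrsim\Lambda_*$ & $\cO(L)$\\
operations & $\gtrsim N_r\Lambda_*$ & $\cO(N_rL+\Lambda_*\log^2\Lambda_*)$\\
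storage & $\gtrsim\Lambda_*$ & $\cO(\Lambda_*)$\\
\hline\hline
\end{tabular}
\end{center}
When $N_r$ is of order $\Lambda_*$, as for an integrator that resolves the oscillations, a quadratic cost is replaced by a nearly linear one. Appendix~\ref{sec:radial} shows that for eq.~\eqref{eq:approx} with power-law profiles, meeting the tolerance \eqref{eq:tol} adds only logarithmic factors.

\section{Conclusion}
\label{sec:conclusion}

We have shown that the nonlinear multi-angle bulb model can be solved with a number of differential equations that grows only logarithmically with the dephasing and with the inverse tolerance. The method allows any number of flavors, anisotropic emission, and general matter profiles. With one more logarithmic factor it treats the exact geometry down to the neutrino sphere.

Our results answer the two questions of \cite{Sarikas} in the following sense. (a) No low-order closure works for all matter profiles, because fine angular structure can return as a flavor echo of order one. (b) Brute force is nevertheless unnecessary, because this structure needs to be updated only rarely.

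We have not implemented the method, so its running time and its behavior in floating-point arithmetic remain to be measured. Our proofs also do not cover collisions, inward-going neutrinos, or broken spatial symmetries.

\appendix

\section{Geometry near the neutrino sphere}
\label{sec:geometry}

As $r\to R$, the branch point of $1/v_u$ approaches the tangential trajectory. Assume that $\rho_{E,u}(r_0)$ and $H_\text{vac}+H_\text{matt}$ are bounded. We divide the range of $c=\cos^2\vartheta_0$ into panels $p=0,1,\dots$ and treat each pair $(E,p)$ as a group, with
\[
c=2^{-p}\,\frac{3+\cos x}4,\qquad
f_{E,p}=\pi2^{-p-1}\sin x\,\rho_{E,u}\Delta E.
\]
Equation~\eqref{eq:exact} again has the form \eqref{eq:eom}, with $V=(H_\text{vac}+H_\text{matt})/v$ and $k=\mu_0z(1/vv'-1)$. Also $\sum_EF_{E,p}=\cO(2^{-p})$.

Let $y=R^2/r^2$, so that $v^2=1-y+yc$. On $\cS$ we have $\operatorname{Re}c\ge2^{-p-2}$ and $|1-c|\le1$. Hence $\operatorname{Re}v^2\ge\max(1-y,2^{-p-2})$, and $1/v$ is regular for every $r\ge R$. Since $\operatorname{Re}v>0$,
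\[
\Big|\frac1v-1\Big|=\frac{y|1-c|}{|v|\,|1+v|}\le\frac y{|v|},\qquad
\Big|\frac1{vv'}-1\Big|\le\frac y{|v'|}\Big(\frac1{|v|}+1\Big)
\le\frac{4y\,2^{p'/2}}{\sqrt{1-y}}.
\]
The term $\|\im V\|$ is thus bounded by a constant times $y/\sqrt{1-y}$, and the panel $p'$ contributes $\cO(\mu_02^{-p'/2})\,y/\sqrt{1-y}$ to $\kappa$. Both bounds are uniform in $p$. Because $\int_R^\infty y(1-y)^{-1/2}\rmd r=\pi R/2$, one finite $\Lambda_*$ serves for all panels together.

We run the method on the panels $p<P$. In the other panels we define $f$ by eq.~\eqref{eq:field}, using the same formula for $\tilde K$ with the sum restricted to the retained groups. The proof of Theorem~\ref{thm:main} bounds the contribution of the retained groups to the integral in eq.~\eqref{eq:backward} by $\epsilon/2$. The omitted groups contribute $\cO(\mu_0R\,2^{-P/2})$. The total is at most $\epsilon$ for some $P=\cO(\log(2+\mu_0R/\epsilon))$.

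\section{Radial integration}
\label{sec:radial}

Consider eq.~\eqref{eq:approx} with a power-law $n_e$, and take $\gamma=\gamma_*$ so that the cells are known in advance. We choose each step $[s,s+\ell]$ within one cell, with $\ell\le s/4$ and with
\[
\ell\,(\|V_a\|+4\kappa)\le\tfrac14
\]
for real angles and complex $|r-s|\le2\ell$. If $\omega_\text{max}$ is the largest vacuum frequency, the number of steps needed is $\cO(T)$, where
\[
T=2+\Lambda_*+\omega_\text{max}(r_1-r_0)+\ln(r_1/r_0).
\]

To continue eq.~\eqref{eq:cell} to complex $r$, we replace $W^\dagger$ by an independent unknown $\bar W$ with $\rmi\partial_r\bar W=-\bar W\tilde K$. Both matrices start the step with spectral norm 1. While their norms are at most 2, we have $\|\tilde K\|\le\|V\|+4\kappa\le1/4\ell$, so they change by at most 1 along any ray of length $2\ell$. The local solution is therefore analytic and bounded by 2 on the disk. By Cauchy's estimate, its Taylor polynomial of degree $q$ has error at most $2^{1-q}$ on the step.

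We take the polar factor of this polynomial as the computed $W$. It differs from the local solution by $\cO(2^{-q})$, and the two Hamiltonians differ by $\cO(\kappa2^{-q})$. As $\kappa\ell<1$, each step adds $\cO(2^{-q})$ to the left side of eq.~\eqref{eq:tol}. So $q=\cO(\log(T/\epsilon))$ suffices. The Taylor coefficients follow from products of power series in $\cO(\Ng Lq^2)$ operations per step. The entire calculation thus takes $\cO(\Ng T\log^3(T/\epsilon))$ operations.

\section{Matter shells}
\label{sec:shells}

For two flavors $H_\text{matt}=\Gf n_e\sigma_3/\sqrt2$. We place finitely many smooth shells at fixed distances from $r_0$, with vacuum between them. A shell has strength $\alpha=\int\Gf n_e\,\rmd r/\sqrt2\ge0$. We first let the widths of the shells tend to zero, and then let $r_0\to\infty$.

The self-interaction is $\cO(z^2)$ for any flavor state, and $(1/v_u-1)H_\text{vac}=\cO(z)$. The total length is fixed and the evolution is unitary, so these terms have no effect in the limit. A gap of length $\ell$ then acts as $e^{-\rmi\ell H_\text{vac}}$. A gap of one full period acts as the identity and can be used to separate consecutive shells. A thin shell acts as
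\[
\exp(-\rmi\alpha\sigma_3/v_u),\qquad
\alpha/v_u=\alpha(1+z)-\alpha zu+\cO(\alpha z^2).
\]

A \emph{light} shell has $0\le\alpha\le4\pi$ and acts as $e^{-\rmi\alpha\sigma_3}$ in the limit. Gaps and light shells give all rotations about two axes, which are not parallel because $\sin2\theta_\mathrm{v}\ne0$. Their finite products therefore exhaust SU(2). Choose such products for $G$ and $G^{-1}$, where $G\sigma_3G^{-1}=\sigma_2$. Then $Y(t)=Ge^{-\rmi(2\pi+t)\sigma_3}G^{-1}$, and $t$ enters only through the strength of one light shell.

A \emph{heavy} shell has the strength nearest to $\pi/2z$ for which $\alpha(1+z)$ is a multiple of $2\pi$. It acts as $Z$ in the limit. The inverse $Z^{-1}=Y(\pi/2)ZY(-\pi/2)$ also uses one heavy shell.

On $\cS$ we have $\sup|\im(1/v_u)|=z\sinh1+\cO(z^2)$. Each heavy shell therefore contributes $2\alpha z\sinh1\to\pi\sinh1$ to $\int\gamma_*\,\rmd r$, and all other contributions tend to zero. These limits are uniform in $u$ and in the strengths of the light shells. Any prescribed accuracy is thus reached with one finite $r_0$ and one positive width.

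\end{document}
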